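\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{$Z\rightarrow b\bar b$ from vector mixing that leaves the $Z$ line shape unchanged}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector bosons close to the $Z$ can shift $R_b$ and $A_{FB}^b$, but in existing models they move other $Z$ observables as well. We determine when this can be avoided completely, to all orders in the mixing and at leading order in the widths. A degenerate pair of vectors can change the quark amplitudes while the leptonic amplitudes and the total hadronic cross section keep their Standard Model values at every energy. Chains of such pairs exhaust the possibilities, up to a constant change of the $Z$ couplings, and we find the exact range of hadronic fractions they can reach. One pair at 94 GeV lowers the $\chi^2$ of four $b$ asymmetries from 10.9 to about 1.2.
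\end{abstract}
\maketitle

\section{Introduction}

The $Z$-pole data test the Standard Model (SM) at the per mille level. The excess in $R_b=\Gamma(Z\to b\bar b)/\Gamma(Z\to{\rm had})$ seen in 1995 has disappeared. The largest remaining discrepancy is again in $Z\to b\bar b$, where the forward-backward asymmetry $A_{FB}^b$ is $2.3\sigma$ low \cite{gfitter}. It may be a fluctuation. Any explanation of it, or of a similar effect at a future $Z$ factory, must leave the line shape and the leptonic asymmetries nearly where they are.

Hung \cite{hung} proposed to shift the hadronic fractions by mixing the $Z$ with a vector at 92.5--96 GeV. This was a fourth-family quarkonium in a composite model, treated as in the earlier work on toponium \cite{gilman}. The model raised $R_b$ and lowered $R_c$. It also raised $\Gamma_Z$, and it could not accommodate all the LEP data. A nearly degenerate $Z'$ had been considered in Ref.~\cite{ross}. The closest later work is that of Derm\'{\i}\v{s}ek, Kim and Raval \cite{dkr}, who fitted $A_{FB}^b$ with a $Z'$ at 92.2 GeV. Their fit raises the peak cross section from 41.481 to 41.529 nb. That was welcome at the time, but the measured value has since been revised to $41.480\pm0.033$ nb \cite{gfitter}. Recent studies of a quasi-degenerate $Z'$ use the $Z$ width and line shape to constrain it \cite{degenerate}.

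In this paper we ask which sets of vector bosons have {\em no} effect on the line shape or on any leptonic amplitude, and what they can still do to the quarks. We allow any finite number of new vectors, with arbitrary mixings and flavor-diagonal couplings. There are three results.
\begin{enumerate}
\item[(I)] An explicit pair of vectors multiplies the quark amplitudes by a resonant unitary matrix and leaves the leptonic ones unchanged.
\item[(II)] With $n$ new vectors, the most general possibility is a product of at most $n/2$ such matrices and a constant orthogonal one. Two vectors are therefore the minimum for a resonant effect.
\item[(III)] For given masses and widths, one inequality is necessary and sufficient for a set of hadronic fractions to be attainable.
\end{enumerate}
We then apply the simplest pair to $A_{FB}^b$. No fourth family is used.

The mathematics has precedents. Completing one block of a scattering matrix to a symmetric unitary matrix is the symmetric Darlington problem of network theory, and (II) is the counterpart for the $\gamma$--$Z$ system of the results of Ref.~\cite{darlington}. Our proof uses the triangular factorization of Liv\v{s}ic and Potapov \cite{potapov}. The construction (I) is related to cascaded systems in quantum optics \cite{cascade} and to eigenphase-preserving transformations of coupled-channel potentials \cite{susy}. To our knowledge the vector-boson Lagrangian, the classification of $Z$-pole effects and the mechanism for $A_{FB}^b$ are new.

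\section{A Model}

We first specify the class of theories. Real vector fields $B_i$, comprising the photon, the $Z$ and $n$ others, have the Lagrangian
\begin{equation}
{\cal L}=-\tfrac14{\cal N}_{ij}B_{i\mu\nu}B_j^{\mu\nu}
+\tfrac12{\cal M}_{ij}B_{i\mu}B_j^\mu+g_{ia}B_{i\mu}J_a^\mu .
\label{general}
\end{equation}
The $J_a$ are the nine leptonic and ten quark chiral currents of the light fermions, taken massless. The matrices ${\cal N}>0$ and ${\cal M}\ge0$ are real and symmetric. The only massless vector is the photon, with its usual charges.

Put $W_{ia}=g_{ia}\sqrt{N_a/24\pi}$, where $N_a$ counts colors, so that an isolated vector has $\Gamma_i=M_i\sum_aW_{ia}^2$. Summing the fermion loops in the matrix propagator \cite{matrix} gives the $s$-channel amplitudes
\begin{equation}
T=W^T\left(z{\cal M}-{\cal N}-yWW^T\right)^{-1}W,\qquad z=1/s,
\label{T}
\end{equation}
with $y=i-\pi^{-1}\ln(s/\mu^2)$ and ${\cal N}$ defined at the scale $\mu$. The cross section for $a\to a'$ is proportional to $|T_{a'a}|^2/s$.

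We take $\mu$ in the resonance region and set $y=i$. This is the usual running-width approximation, with all off-diagonal widths kept. Results (I)--(III) are exact statements about Eq.~(\ref{T}) with $y=i$. We return to the logarithm in Sec.~III.

The matrix $S=1+2iT$ is then unitary and symmetric. Let $l$ and $q$ label its lepton and quark blocks, and let a superscript 0 denote the SM. We call a theory {\em transparent} if $T_{ll}=T^0_{ll}$ on an interval of $s$. The amplitudes are rational, so the equality holds for all $s$. By unitarity the total hadronic cross section is then also standard, for each beam polarization and at every energy. Hence $M_Z$, $\Gamma_Z$, $\sigma_{\rm had}$, $R_l$, $A_{LR}$ and the leptonic asymmetries all keep their SM values.

Our model has $k$ pairs of real vectors $V_j,X_j$. Each pair has a common mass $M_j$, a width-to-mass ratio $\kappa_j$, and a complex unit vector $u_j$ in the space of quark channels. Write
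\[
w_j=\sqrt{2\kappa_j}\,u_j=w_j'+iw_j''
\]
with $w_j',w_j''$ real. Let $\phi_0$ have the components $W^0_{Aa}A+W^0_{Za}Z$, with $a$ a quark channel. It is the field that the quarks feel in the SM. Define
\begin{equation}
\phi_j=\phi_{j-1}+w_j'V_j-w_j''X_j,\qquad m_j=w_j''V_j+w_j'X_j .
\label{chain}
\end{equation}
The quarks couple to $\phi_k$ in place of $\phi_0$. The leptons couple as in the SM. Besides the free Lagrangians of $V_j$ and $X_j$, we add the kinetic mixing
\begin{equation}
{\cal L}_{\rm mix}=-\tfrac14\sum_{j=1}^k(\phi_{j-1}+\phi_j)_{\mu\nu}\cdot m_j^{\mu\nu}.
\label{mix}
\end{equation}
A dot always denotes a sum over components {\em without} complex conjugation.

There are no ghosts if $\sum_j\kappa_j\le1/5$, which we assume for this model. Indeed, put $\sigma^2=2\sum\kappa_j$, $\Phi^2=\sum(V_j^2+X_j^2)$ and $B_0^2=A^2+Z^2$. The SM couplings give $|\phi_0|\le0.2B_0$. The mixing terms in $B^T{\cal N}B$ are therefore at most $2\sigma\Phi(0.2B_0+\sigma\Phi)$ in size. This is less than $B_0^2+\Phi^2$ when $2.04\sigma^2<1$.

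\medskip\noindent
{\bf (I)} {\em The model is transparent, and $T_{ql}=U_k\cdots U_1T^0_{ql}$, where}
\begin{equation}
U_j=1+\frac{2i\kappa_j}{x_j-i\kappa_j}\,u_ju_j^\dagger,\qquad x_j=\frac{M_j^2-s}{s}.
\label{U}
\end{equation}

The matrix $U_j$ is unitary. It multiplies $u_j$ by $e^{i\theta_j}$, where $\tan(\theta_j/2)=\kappa_j/x_j$ and $|\theta_j|\le\pi$, and it leaves the orthogonal directions alone.

To prove (I), let $\ell$ be a leptonic initial state. By Eq.~(\ref{T}), $T\ell$ is the value of $W^TB$ at the stationary point of $Q-2\ell\cdot W^TB$, where $Q=B^T(z{\cal M}-{\cal N}-iWW^T)B$. In our model the SM term $-i\phi_0\cdot\phi_0$ of $Q$ is replaced by
\begin{equation}
\sum_j\left[x_j(V_j^2+X_j^2)-(\phi_{j-1}+\phi_j)\cdot m_j\right]-i\phi_k\cdot\phi_k .
\label{Q}
\end{equation}
Try $X_j=-iV_j$. Then $\phi_j-\phi_{j-1}=w_jV_j$ and $m_j=-iw_jV_j$.

Consider the last term of Eq.~(\ref{Q}) together with the summands of index greater than $j$. Their derivative with respect to $\phi_j$, with the later $V$ and $X$ fixed, is
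\begin{equation}
-2\sum_{p>j}m_p-2i\phi_k=-2i\phi_j .
\label{match}
\end{equation}
For $j=0$ this is the derivative of the SM term. So $A$ and $Z$ obey their SM equations, and $T_{ll}=T_{ll}^0$.

Using Eq.~(\ref{match}), the remaining equations are
\begin{align}
2x_jV_j-w_j'\cdot m_j-w_j''\cdot(\phi_{j-1}+\phi_j)-2iw_j'\cdot\phi_j&=0,\nonumber\\
2x_jX_j+w_j''\cdot m_j-w_j'\cdot(\phi_{j-1}+\phi_j)+2iw_j''\cdot\phi_j&=0 .
\end{align}
The first reduces to $(x_j-i\kappa_j)V_j=iw_j^\dagger\phi_{j-1}$, and the second is $-i$ times the first. Thus all the equations are solved, and $\phi_j=U_j\phi_{j-1}$. The stationary point is unique except at finitely many $z$, so (I) follows. The same proof applies to any initial quark channel on which all the $u_j$ vanish.

\medskip
We now show that nothing else is possible. Here the new vectors may couple to leptons, and the bare $Z$ parameters are arbitrary.

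\medskip\noindent
{\bf (II)} {\em In any transparent theory of the form (\ref{general}),}
\begin{equation}
T_{ql}=U_k\cdots U_1\,O\,T^0_{ql},\qquad k\le n/2 .
\label{class}
\end{equation}
{\em Each $U_j$ has the form (\ref{U}) with $M_j^2>0$. The constant real orthogonal matrix $O$ acts on the quark channels and fixes the photon couplings. One can take $O=1$ if the low-energy neutrino--quark couplings are standard.}

\medskip
To see this, diagonalize ${\cal N}$ and ${\cal M}$ together. Let $e$ be the photon's row of $W$, written as a column. Let $F$ consist of the other $n+1$ rows, each divided by the corresponding mass. Let $\Lambda$ be the diagonal matrix of inverse squared masses. Then
\[
S=2(1-iK)^{-1}-1,\qquad K=-ee^T+F^T(z-\Lambda)^{-1}F .
\]
Define
\[
D=(1+iee^T)^{-1}=1-\frac{i\,ee^T}{1+i|e|^2},\qquad C=DF^T,\qquad H=\Lambda+iFDF^T .
\]
With $S_\gamma=2D-1$, the matrix inversion identity gives
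\begin{equation}
S=S_\gamma+2iC(z-H)^{-1}C^T .
\label{real}
\end{equation}
Since $D+D^\dagger=2D^\dagger D$ and $i(D-D^\dagger)\ge0$, we have
\begin{equation}
H^T=H,\qquad H-H^\dagger=2iC^\dagger C,\qquad C^T=C^\dagger S_\gamma,\qquad H+H^\dagger>0 .
\label{ids}
\end{equation}
In the SM, $F^T$ is a single column $r$, $C$ is $c=Dr$, and $H$ is a number $h$. Expanding Eq.~(\ref{real}) in $1/z$, transparency means that
\begin{equation}
(C^T\ell')\cdot H^pC^T\ell=h^p\,(c\cdot\ell')(c\cdot\ell),\qquad p=0,1,2,\dots
\label{moments}
\end{equation}
for all leptonic $\ell,\ell'$.

Let $\nu$ be the unit vector of a neutrino channel. Since $D\nu=\nu$, the vector
\[
\psi=C^T\nu/(c\cdot\nu)=F\nu/(r\cdot\nu)
\]
is real, and Eq.~(\ref{moments}) gives $\psi\cdot\psi=1$. Let ${\cal I}$ be the span of all the vectors $H^pC^T\ell-h^p(c\cdot\ell)\psi$. It contains $H\psi-h\psi$, and it is therefore invariant under $H$.

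By Eq.~(\ref{moments}) and $H^T=H$, every vector of ${\cal I}$ has zero dot product with every $H^pC^T\ell$. This has two consequences. First, $C$ maps ${\cal I}$ into the quark channels. Second, ${\cal I}$ lies in the $n$-dimensional space orthogonal to $\psi$, and the dot product vanishes identically on ${\cal I}$. The dot product is nondegenerate on that $n$-dimensional space, so $k=\dim{\cal I}$ satisfies $k\le n-k$.

Choose a basis $f_1,\dots,f_k$ of ${\cal I}$, orthonormal in the Hermitian sense, in which $H$ is upper triangular. Add $f_{k+1}=\psi$, which is orthogonal to the others because it is real. These vectors span an invariant space containing every $C^T\ell$. On it $H$ is triangular, with diagonal entries $h_1,\dots,h_k$ and $h_{k+1}=h$.

Put $c_j=Cf_j$. Equation (\ref{ids}) gives ${\rm Im}\,h_j=|c_j|^2$, ${\rm Re}\,h_j>0$, and $H_{jp}=2ic_j^\dagger c_p$ for $j<p$. Inverting the triangular matrix $z-H$ in Eq.~(\ref{real}) therefore yields
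\begin{equation}
S\ell=G_1G_2\cdots G_{k+1}S_\gamma\ell,\qquad G_j=1+\frac{2ic_jc_j^\dagger}{z-h_j}.
\label{product}
\end{equation}
For $j\le k$, the factor $G_j$ acts only on quarks. It has the form (\ref{U}), with $M_j^{-2}={\rm Re}\,h_j$ and $\kappa_j=M_j^2|c_j|^2$.

For the last factor, write $c_{k+1}=Dr'$, where $r'=F^T\psi$ is real. Then
\[
G_{k+1}S_\gamma=S_\gamma+\frac{2i(Dr')(Dr')^T}{z-h},
\]
which is $S^0$ with $r$ replaced by $r'$. Put $\delta=r'-r$. Equation (\ref{moments}) with $p=0$ says that $D\delta$ has no leptonic components:
\[
\delta_l=\frac{i\,(e\cdot\delta)}{1+i|e|^2}\,e_l .
\]
Since $\delta$ is real, this forces
\begin{equation}
e\cdot\delta=0,\qquad\delta_l=0 .
\label{delta}
\end{equation}
Also $|Dr'|^2={\rm Im}\,h=|Dr|^2$, which together with $e\cdot\delta=0$ gives $|r'|=|r|$.

Let $O$ be the reflection along $\delta$, or the identity if $\delta=0$. It takes $r$ to $r'$ and fixes $e$ and the lepton channels. So $G_{k+1}S_\gamma=OS^0O$, and Eq.~(\ref{product}) becomes Eq.~(\ref{class}) after relabeling. Finally, the low-energy four-fermion couplings of the neutrino are $F^TF\nu=(r\cdot\nu)r'$. They are standard exactly when $\delta=0$. This completes the proof of (II).

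\medskip
Conversely, every product (\ref{class}) with $\sum\kappa_j\le1/5$ is realized with $n=2k$. One applies (I) with the $Z$ couplings $r$ replaced by $Or$. The bound on $k$ is thus sharp.

For $n=1$ only $O$ is left. It describes constant real shifts of the quark couplings. With the couplings of Ref.~\cite{hung} even this freedom disappears. There $\delta$ is a combination of $T_3$, the electric charge, and a left-handed current with one coefficient for all quarks and another for all leptons. The condition $\delta_l=0$ for $e_R$ removes the charge, and the difference of the conditions for $\nu_L$ and $e_L$ removes $T_3$. Since the five light quark charges add up to $1/3$, the condition $e\cdot\delta=0$ then gives $\delta=0$. No choice of parameters lets that single vector shift $R_b$ without changing the leptonic amplitudes.

\section{Phenomenological Analysis of $Z\rightarrow\lowercase{b}\bar{\lowercase{b}}$}

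We first ask how large the shifts can be. From now on $O=1$. Fix the energy and the helicities of the beams. Let $p_a$ be the fraction of hadronic events in channel $a$, and $p_a^0$ its SM value.

\medskip\noindent
{\bf (III)} {\em For given $M_j$ and $\kappa_j$, with $\sum\kappa_j\le1/5$, the fractions $p_a$ are attained for some choice of the $u_j$ if and only if}
\begin{equation}
\Omega\equiv\arccos\sum_a\sqrt{p_ap_a^0}\ \le\ \sum_{j=1}^k\arctan\frac{\kappa_js}{|M_j^2-s|}.
\label{range}
\end{equation}

The right-hand side is $\sum|\theta_j|/2$. For a unit vector $v$ and $\eta=|u_j^\dagger v|^2$,
\[
|v^\dagger U_jv|=|1-\eta+\eta e^{i\theta_j}|\ge\cos(\theta_j/2).
\]
So $U_j$ moves $v$ by at most $|\theta_j|/2$ in the Fubini--Study distance $\arccos|v^\dagger v'|$. If $v$ and $v'$ are the normalized quark amplitudes in the SM and in the new theory, then $|v^\dagger v'|\le\sum\sqrt{p_ap_a^0}$. The triangle inequality now gives Eq.~(\ref{range}).

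For the converse, let $v'$ have the moduli $\sqrt{p_a}$ and the phases of $v$. Its distance from $v$ is $\Omega$. Divide the arc from $v$ to $v'$ into $k$ pieces of lengths at most $|\theta_j|/2$. If $u_j$ lies in the span of $v$ and $v'$, then $U_j$ rotates the Bloch sphere of that span by $\theta_j$, about an axis that we are free to choose. By varying the axis we can move a given point in any direction through any angle up to $|\theta_j|$. Angles on the sphere are twice the distances, so each $U_j$ can be made to cover its piece. This proves (III).

\medskip
It is instructive to redo the problem of Ref.~\cite{hung}. With photon exchange subtracted, both beam helicities give the same $v$, and the flavor sums of the $p_a$ are the ratios $R_q$. The 1996 data called for
\[
(R_b,R_c)=(0.2155,\,0.1722)\ \longrightarrow\ (0.2219,\,0.1540).
\]
Scaling the other channels in proportion gives $\Omega=0.0247$. At $s=M_Z^2$, one pair with $M=96$ GeV and width $\kappa M=0.26$ GeV reaches {\em both} central values, with no change in $\Gamma_Z$, $\sigma_{\rm had}$, $R_l$ or $A_{LR}$. At the same mass, and for $m_t=170$ GeV, Ref.~\cite{hung} obtained $R_c=0.1624$. Its $\Gamma_Z$ was 2.517--2.520 GeV, against a measured $2.4963\pm0.0032$ GeV.

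We now turn to the present data, in which $R_b$ is standard and $A_{FB}^b$ is low. Take one pair, with $u=(b_L+b_R)/\sqrt2$. Equations (\ref{chain}) and (\ref{mix}) become
\begin{equation}
{\cal L}_{\rm int}=gV_\mu\bar b\gamma^\mu b-\frac{g}{16\pi}X^{\mu\nu}\left(2{\cal A}+gV\right)_{\mu\nu},\qquad\kappa=\frac{g^2}{8\pi}.
\label{bmodel}
\end{equation}
Here ${\cal A}$ is the combination of $A$ and $Z$, couplings included, that multiplies $\bar b\gamma^\mu b$ in the SM. The field $X$ mixes with $A$ and $Z$ in the same proportion as the vector quarkonium of a heavy copy of the $b$. The field $V$ carries the new quark interaction. In Ref.~\cite{hung} one state plays both roles.

By (I), the only effect in $e^+e^-\to f\bar f$ is that {\em the vector amplitude of the $b$ quark is multiplied by $e^{i\theta}$}. The vector and axial amplitudes do not interfere in the total rate, so $R_b$ too is unchanged at every energy. So is lepton-pair production by the lighter quarks.

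The asymmetry does depend on this interference. Put
\[
g_L=-\tfrac12+s_W^2,\qquad g_R=s_W^2,\qquad v_b=-\tfrac14+\tfrac13s_W^2,\qquad a_b=-\tfrac14 .
\]
For electron chirality $\lambda=L,R$, the amplitudes into $b_L$ and $b_R$ are proportional to
\begin{equation}
e^{i\theta}\left(Q_eQ_b+g_\lambda v_b\Pi\right)\pm g_\lambda a_b\Pi,\qquad
\Pi^{-1}=s_W^2c_W^2\left(1-\frac{M_Z^2}{s}+i\frac{\Gamma_Z}{M_Z}\right).
\end{equation}
Near the pole, with $E=\sqrt s$, this gives
\begin{equation}
A_{FB}^b={\rm Re}\left\{e^{i\theta}\left[A_0+\rho\left(E-M_Z+\tfrac i2\Gamma_Z\right)\right]\right\}.
\label{afb}
\end{equation}
Here $A_0=\frac34A_eA_b=0.1033$ is the SM pole asymmetry. For $s_W^2=0.2315$,
\begin{equation}
\rho=\frac{3s_W^2c_W^2}{M_Z}\,\frac{Q_eQ_b\,a_b\,(g_L-g_R)}{(g_L^2+g_R^2)(v_b^2+a_b^2)}=0.0210\ {\rm GeV}^{-1}.
\end{equation}
On the peak, $A_{FB}^b=0.1033\cos\theta-0.026\sin\theta$. The photon and $Z$ amplitudes are normally a quarter period out of phase there, and $\theta$ makes them interfere at first order. A pair {\em above} the $Z$ has $\theta>0$ and lowers the asymmetry, as the data suggest.

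To compare with experiment we include initial-state radiation in the exponentiated soft-photon approximation \cite{cahn}. Define
\[
d_Z=M_Z-E-\tfrac i2\Gamma_Z,\qquad d_V=M-E-\tfrac i2\Gamma,\qquad\Gamma=\kappa M .
\]
An energy loss $\omega$ has the weight $\omega^{\beta-1}/|d_Z+\omega|^2$, with $\beta=0.108$. Near the pole $e^{i\theta}-1=i\Gamma/(d_V+\omega)$, and the square bracket in Eq.~(\ref{afb}) is $A_0-\rho(d_Z+\omega)$. We use partial fractions and
\[
\int_0^\infty\frac{\omega^{\beta-1}\,d\omega}{d+\omega}=\frac{\pi d^{\beta-1}}{\sin\pi\beta}.
\]
The averaged shift is then
\begin{equation}
\delta A_{FB}^b=-\Gamma\,{\rm Im}\left[A_0\frac{1-J}{d_V-d_Z}-\rho J\right],\qquad
J=\frac{d_Z^*-d_Z}{d_Z^*-d_V}\;\frac{d_V^{\beta-1}-(d_Z^*)^{\beta-1}}{d_Z^{\beta-1}-(d_Z^*)^{\beta-1}} .
\label{shift}
\end{equation}
For the SLD measurement of $A_b$, one replaces $A_0$ by $A_b=0.9346$ and $\rho$ by $\frac43(1-4s_W^2)\rho$.

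As a check, the same average with $\theta=0$ gives 0.063, 0.100 and 0.124 at the three LEP energies. These are within 2\% of the full SM values in Table~\ref{tab2}.

We take $M_Z=91.19$ GeV, $\Gamma_Z=2.50$ GeV and the benchmark
\begin{equation}
M=94\ {\rm GeV},\qquad\Gamma=0.32\ {\rm GeV}\qquad(g\simeq0.29).
\end{equation}
Table~\ref{tab1} lists the shifts and Table~\ref{tab2} compares them with the data. We treat each LEP average as a measurement at its nominal energy and neglect correlations. The $\chi^2$ falls from 10.9 to 1.2 with two parameters. The expansion about the pole affects the shifts by several percent. Changing each shift by 10\% keeps $\chi^2$ below 1.7.

The usual explanations shift the $Zb\bar b$ couplings by real constants \cite{mirrors}. Let a small shift of this kind change $A_b$ by a fraction $\epsilon$, with $v_b^2+a_b^2$ held fixed. Then
\[
\frac{\delta\rho}{\rho}=-\frac{v_b^2}{a_b^2-v_b^2}\,\epsilon=-0.915\,\epsilon,\qquad
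\delta A_{FB}^b=\epsilon\left[A_0-0.915\,(A_{FB}^{b,\rm SM}-A_0)\right].
\]
The best value is $\epsilon=-0.031$, with $\chi^2=4.6$. This one-parameter shift misses the point above the peak. The five-parameter $Z'$ of Ref.~\cite{dkr} fits the four numbers more closely than our benchmark does, and it also improves $A_{LR}$, which no transparent theory can do. It does, however, move $\sigma_{\rm had}$, $R_e$ and $R_b$.

How much of the cancellation survives corrections? Let $y$ be general, and let the mass and mixing strength of $X$ differ from their nominal values. Put $\varphi_j=u\cdot\phi_j$ and eliminate $X$. The part of Eq.~(\ref{Q}) along $u$ becomes
\[
\frac{(\varphi_1-\varphi_0)^2}{2t_V}-\frac{t_X}{2}(\varphi_1+\varphi_0)^2-y\varphi_1^2 ,
\]
where nominally $t_V=t_X=\tan(\theta/2)$. It is stationary at $\varphi_1=\xi\varphi_0$, where it equals $-(y+\delta y)\varphi_0^2$, with
\begin{equation}
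\xi=\frac{1+t_Vt_X}{1-t_Vt_X-2yt_V},\qquad
\delta y=\frac{2(t_X+y^2t_V)}{1-t_Vt_X-2yt_V}.
\end{equation}
The factor $\xi$ replaces $e^{i\theta}$. In the $Z$ propagator, $M_Z-i\Gamma_Z/2$ is shifted by $-\Gamma_v\,\delta y/2$, where $\Gamma_v=0.12$ GeV is the vector part of $\Gamma(Z\to b\bar b)$.

First restore the logarithm, so that $y=i-L$ with $L=\pi^{-1}\ln(s/M^2)$, and impose Eq.~(\ref{bmodel}) at $\mu=M$. Then
\begin{equation}
\xi^{-1}=e^{-i\theta}+L\sin\theta,\qquad
\delta y=\xi\,(L-2i)\,L\sin\theta,\qquad
|L\sin\theta|\le\frac{2\kappa}{\pi}\frac{\sqrt s}{M}.
\end{equation}
The bound follows from $|\sin\theta|\le2\kappa s/|M^2-s|$ and $|\ln t|\le|t-1|/\sqrt t$. The correction therefore has no resonant enhancement. For the benchmark, $|L\sin\theta|\le0.0022$ in the $Z$ region. This changes the width in the propagator by at most about 0.5 MeV, and $R_b$ by at most about $2.5\times10^{-4}$. The experimental errors are 2.3 MeV and $6.6\times10^{-4}$ \cite{gfitter}. Nonresonant vertex corrections are of the same order, $g^2/4\pi^2$, and we have not computed them.

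Next let $y=i$ and $t_X=(1+\zeta)t_V$. Then $|\delta y|\simeq|\zeta\sin\theta|$. For $E\le93$ GeV, a mismatch of 10\% shifts $M_Z-i\Gamma_Z/2$ by at most about 2 MeV. The relations between the masses and couplings are a tuning, needed at roughly this level at LEP precision.

The benchmark makes a clear prediction. At $E=M$ one has $\theta=\pi$, so before radiation $A_{FB}^b$ is reversed in sign while the total rates show no resonance. With radiation, Eq.~(\ref{shift}) gives $A_{FB}^b\simeq-0.02$ at 94 GeV, against 0.13 in the SM. A short run at that energy would test it. The small samples from the early LEP scans near that energy might already be informative, but we have not analyzed them separately.

Two limitations should be stated. Equation (\ref{bmodel}) is an effective Lagrangian in the broken phase. Coupling $V$ to $b_L$ but not to $t_L$, and mixing $X$ with $W^3$, require dimension-six operators with two Higgs fields, and we have not derived these from an underlying theory. Also, transparency does not hide the pair from $b\bar b\to b\bar b$ or from production together with $b$ quarks. We have not recast the LHC searches in those channels and do not claim that the benchmark passes them. Results (I)--(III) do not depend on either point.

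\section{Conclusion}

Mixing with nearby vectors can change hadronic $Z$ observables without the accompanying shifts found in Refs.~\cite{hung,dkr}. In the running-width approximation we have found the most general way to do this with the leptonic amplitudes unchanged at all energies. Each resonant factor needs two vectors, two suffice, and Eq.~(\ref{range}) gives the exact range of hadronic fractions. The simplest pair gives a phase to the vector current of the $b$ quark. At 94 GeV it describes the measured $b$ asymmetries on and off the peak, with $R_b$ and the line shape unchanged at leading order. Such states can escape a scan of the total cross sections, so a future $Z$ factory should also measure the quark asymmetries in fine energy steps.

\begin{table}[h]
\caption{The shifts given by Eq.~(\ref{shift}) for $M=94$ GeV and $\Gamma=0.32$ GeV. In every row $d_V-d_Z=(2.81+1.09i)$ GeV.}
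\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Observable & $E$ (GeV) & $J$ & Shift\\ \hline
$A_{FB}^b$ & 89.55 & $0.399-0.258i$ & $-0.0020$\\
$A_{FB}^b$ & 91.26 & $0.048-0.432i$ & $-0.0035$\\
$A_{FB}^b$ & 92.94 & $-0.893-1.035i$ & $-0.0100$\\
$A_b$ (SLD) & 91.26 & $0.048-0.432i$ & $-0.0061$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The $b$ asymmetries. The measurements \cite{lep} and the SM values are as tabulated in Ref.~\cite{dkr}. They omit a later QCD correction, which raises the measured pole asymmetry by 0.0004 \cite{gfitter}.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Observable & Measured & SM & Real shift & This model\\ \hline
$A_{FB}^b$(89.55) & $0.0560\pm0.0066$ & 0.0638 & 0.0595 & 0.0618\\
$A_{FB}^b$(91.26) & $0.0982\pm0.0017$ & 0.1014 & 0.0982 & 0.0979\\
$A_{FB}^b$(92.94) & $0.1125\pm0.0055$ & 0.1255 & 0.1230 & 0.1155\\
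$A_b$ (SLD) & $0.923\pm0.020$ & 0.9346 & 0.906 & 0.9285\\ \hline
$\chi^2$ & & 10.9 & 4.6 & 1.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
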